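\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sot}{S^2\times S^1}
\newcommand{\StI}{S^2\times[0,1]}
\newcommand{\Cr}{\mathfrak{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hst}{\mathrm{H}_{\mathrm{st}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cx}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Khovanov homology in $\Sot$: a short proof]
{A short proof of Rozansky's categorification of the stable WRT invariant of links in $\Sot$}
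\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozansky proved that the Hochschild homology of Khovanov's bimodule of a tangle is an invariant of the closure of that tangle in $\Sot$, that it categorifies the stable $\mathrm{SU}(2)$ Witten--Reshetikhin--Turaev invariant, and that in an explicit range of degrees it equals the Khovanov homology of the closure in $S^3$ through $m$ full twists. We give a short proof of this theorem, over $\Z$ and with the same range.

Invariance follows from an elementary rigidity property of the arc ring, with no appeal to cobordism invariance. The range comes from a single distinguished triangle, obtained by resolving the crossings of the \emph{inverse} twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stable WRT invariant and its categorification}

Let $L\subset\Sot$ be the closure of a framed $(2n,2n)$-tangle $\tau$. For $r\geq n+2$, the $\mathrm{SU}(2)$ Witten--Reshetikhin--Turaev (WRT) invariant $Z_r(L)$ is the value at $q=\exp(\pi i/r)$ of a Laurent polynomial which does not depend on $r$. This polynomial is called the stable WRT invariant.

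Khovanov \cite{Kh2} attached to $\tau$ a complex $F(\tau)$ of bimodules over the arc ring $H_n$. The main theorem of Rozansky's paper \cite{Ro1} makes three assertions about its Hochschild homology. It is an invariant of $L$. Its graded Euler characteristic is the stable WRT invariant. In an explicit range of homological degrees, which grows with $m$, it is the Khovanov homology of the link in $S^3$ obtained by closing $\tau$ through $m$ full twists. The invariance was joint work with Khovanov, and the connection with torus links had been noticed for $n=1$ by Przytycki \cite{Pr}.

\subsection{Earlier proofs}

The proof in \cite{Ro1} has two difficult parts. The first shows that the full twist, and the braid which carries one strand around the others, act trivially on the derived category of $H_n$. It compares movies of Reidemeister moves, invokes the invariance of cobordism maps up to sign, and then corrects the signs. The second part bounds the degrees in which a flat tangle can occur in the complex of a power of the full twist. It builds simplified complexes for several auxiliary tangles, then for one twist by induction on the number of strands, and then for $m$ twists by induction on $m$.

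Willis \cite{Wi} reworked this proof and extended the theory to connected sums of copies of $\Sot$. He also simplifies the complex of one twist first, and he follows the differentials through the simplification by means of very strong deformation retracts. The argument was carried over to the deformed theory in \cite{MMSW}. Hogancamp \cite{Ho} constructed the limiting complex directly as a bar complex. This description is used in \cite{HRW,RSWWZ}, but it does not by itself compare the limit with finitely many twists; for that, \cite{HRW} refers back to \cite{Ro1,Wi}.

\subsection{A summary of the argument and the plan of the paper}

We replace each of the two difficult parts with a short argument.

For the first part, take a pure braid which can be untwisted against every crossingless matching. The homology of its complex is $H_n$ on one side, so it can differ from the identity bimodule only by scalars $\varepsilon_{ab}$ indexed by pairs of matchings. Deform $x^2=0$ to $x^2=t$. Then no product of the standard generators of $H_n$ vanishes, associativity gives $\varepsilon_{ab}\varepsilon_{bc}=\varepsilon_{ac}$ for all $a,b,c$, and a rescaling removes the scalars. No Reidemeister map is ever examined.

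For the second part, let $T$ be the full twist. We write the identity braid as $T^mT^{-m}$ and resolve the crossings of $T^{-m}$ only. One resolution returns $T^m$, and all the others return twists on fewer strands. Solving for $T^m$ gives the degree bound for every $m$ by one induction, with no simplification of complexes.

Several ideas are borrowed. The overall strategy, the sliding of cups through a twist, and the normalization of signs against one fixed matching come from \cite{Ro1}. In \cite{Ro2} Rozansky resolves the last factor of $T^mT$ in order to control the opposite end of the complex, and our triangle is a variant of that device. The vanishing above the top degree for torus links is due to Sto\v{s}i\'c \cite{St}. Rigidity arguments for $H_n$-bimodules go back to \cite{Kh3}. The use of a deformation to detect cobordism maps and their signs follows \cite{Ra,Sa}, and the dot-sliding homotopy is standard (see \cite{BS}). We are not aware of an earlier appearance of the two arguments above.

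Sections \ref{s:tangles} and \ref{s:cat} set up notation and state the results that we quote. These are the invariance of Bar-Natan's complex, Khovanov's gluing formula, and two mapping class groups. Section \ref{s:res} states the theorems, and Sections \ref{s:inv} and \ref{s:twist} prove them. The appendix deduces the relation with $Z_r$ from the standard properties of the WRT theory. No result of \cite{Ro1} is used. That paper also constructs particular models of the twist complexes with bounds on their $q$-degrees \cite[Theorems 6.6 and 6.7]{Ro1}. We do not need these finer bounds and do not reprove them.

\section{Tangles and links}\label{s:tangles}

\subsection{Basic definitions}

Tangles are framed and unoriented, and lie in $\R^2\times[0,1]$. A $(k,l)$-tangle has $k$ lower and $l$ upper endpoints, and both numbers are always even. The product $\tau_2\tau_1$ places $\tau_2$ on top of $\tau_1$, the identity $(N,N)$-tangle is $\id_N$, and $\approx$ denotes framed isotopy.

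A tangle diagram is \emph{flat} if it has no crossings; circles are allowed. The \emph{through degree} of a flat tangle is the number of arcs joining its bottom to its top. It cannot increase under composition with another flat tangle. A flat tangle of through degree $0$ is \emph{split}. A flat $(N,N)$-tangle $\lambda$ of through degree $s$ factors as $\lambda_+\lambda_-$, with $\lambda_-$ a flat $(N,s)$-tangle and $\lambda_+$ a flat $(s,N)$-tangle. Let $\Cr_n$ be the set of \emph{crossingless matchings}, that is, flat $(0,2n)$-tangles without circles. The reflection of $a\in\Cr_n$ in a horizontal line is $\bar a$.

Let $\sigma_i$ be the positive braid generators, and let $U_i$ be the cup-cap smoothing of $\sigma_i$. We need two framed pure braids:
\begin{itemize}
\item the \emph{full twist} $T_N=(\sigma_1\cdots\sigma_{N-1})^N$, with framing $+1$ on every strand;
\item the \emph{wrap} $W_N=\sigma_1\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_1$, with framing $+2$ on the first strand.
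\end{itemize}
The braid $T_N$ is produced by rotating the plane once as the height increases. This rotation can be performed at any height, so for $\lambda$ as above
\begin{equation}\label{eq:slide}
T_N^m\lambda\approx\lambda_+T_s^m\lambda_- .
\end{equation}
The braid $W_N$ is a band sum of the first strand of $\id_N$ with a horizontal circle enclosing all strands. For $a\in\Cr_n$ we have
\begin{equation}\label{eq:untwist}
T_{2n}\,a\approx a,\qquad W_{2n}\,a\approx a .
\end{equation}
For the first isotopy, perform the rotation beneath $a$. For the second, note that the horizontal circle bounds a disc passing beneath $a$.

\subsection{Tangles in $\StI$ and links in $\Sot$}

Write $S^2=\R^2\cup\{\infty\}$. A $(2n,2n)$-tangle $\tau$ has a closure $\widehat\tau$ in $S^3$ and a closure $L(\tau)$ in $\Sot$. Every link in $\Sot$ whose homology class is even is isotopic to some $L(\tau)$. The \emph{flip} $\tau^\lozenge$ is the rotation of $\tau$ by $\pi$ about a horizontal axis in the plane of the diagram.

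We quote two facts from \cite{Gl,Ha1,Ha2}. The mapping class group of $\StI$ relative to its boundary is generated by the twist which rotates $S^2\times\{y\}$ through $2\pi y$. The orientation-preserving mapping class group of $\Sot$ is generated by this twist and the flip.

\begin{lemma}\label{l:moves}
If two tangles are related by a diffeomorphism of $\StI$ fixing the boundary, then they are related by isotopies in $\R^2\times[0,1]$ and the moves
\begin{equation}\label{eq:move1}
\tau_2\tau_1\longleftrightarrow\tau_2\,\beta\,\tau_1,\qquad \beta=T_{2k}\ \text{ or }\ \beta=W_{2k}.
\end{equation}
If $L(\tau)$ and $L(\tau')$ are related by an orientation-preserving diffeomorphism of $\Sot$, then $\tau$ and $\tau'$ are related by such isotopies, the moves \eqref{eq:move1}, and the moves
\begin{equation}\label{eq:move2}
\tau_2\tau_1\longleftrightarrow\tau_1\tau_2,\qquad \tau\longleftrightarrow\tau^\lozenge .
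\end{equation}
\end{lemma}

\begin{proof}
The twist inserts $T_{2k}$, and the flip replaces $\tau$ with $\tau^\lozenge$, so it remains to treat isotopies. A generic isotopy crosses the line $\{\infty\}\times[0,1]$, or the circle $\{\infty\}\times S^1$, finitely many times. Each passage takes a band sum with a meridian of that line. Seen from $\R^2$, the meridian is a large horizontal circle enclosing the tangle. Pull the tangle along the band until the band is short and is attached to the leftmost strand at its height. The passage then inserts $W_{2k}^{\pm1}$, which is a move \eqref{eq:move1} or its reverse. Between passages, an isotopy in $\R^2\times S^1$ changes $\tau$ by isotopies and by carrying pieces of it across the level at which the link is cut. This is the first move of \eqref{eq:move2}.
\end{proof}

\subsection{The stable invariant}

The Kauffman bracket is defined by $\br{\sigma_i}=q^{1/2}\br{\id}+q^{-1/2}\br{U_i}$, with value $-q-q^{-1}$ on a circle. A $(2n,2n)$-tangle acts on the span of $\Cr_n$ by a matrix $[\tau]$ with entries in $\Z[q^{\pm1/2}]$:
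\begin{equation}\label{eq:action}
\br{\tau b}=\sum_{c\in\Cr_n}[\tau]_{cb}\,\br{c}.
\end{equation}
The \emph{stable WRT invariant} is the Laurent polynomial $J(\tau)=\Tr[\tau]$.

\section{Categorification}\label{s:cat}

\subsection{The complex of a tangle}

Let $A=\Z[t][x]/(x^2-t)$ be the Frobenius algebra with
\[
\Delta(1)=1\otimes x+x\otimes1,\qquad \Delta(x)=x\otimes x+t\,1\otimes 1 .
\]
The basis vectors $1$ and $x$ have $q$-degrees $-1$ and $1$, and $t$ has degree $4$. Khovanov's theory \cite{Kh1} is the case $t=0$. \emph{We put $t=0$ everywhere except in the proof of Proposition \ref{p:rigid}.}

Flat tangles are the objects of Bar-Natan's graded additive category \cite{BN}, whose morphisms are dotted cobordisms modulo the local relations of $A$. A dot stands for multiplication by $x$, and a saddle has degree $1$. The neck-cutting relation says that a tube is the sum of the two ways of cutting it and placing a dot on one side.

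Let $h$ and $q$ be the shifts that raise the homological degree and the $q$-degree by one. The complex $\cx{\tau}$ of a diagram is the product of the two-term saddle complexes
\begin{equation}\label{eq:crossing}
\begin{aligned}
\cx{\sigma_i}&=\bigl(h^{-1/2}q^{1/2}\,\id\longrightarrow h^{1/2}q^{-1/2}\,U_i\bigr),\\
\cx{\sigma_i^{-1}}&=\bigl(h^{-1/2}q^{1/2}\,U_i\longrightarrow h^{1/2}q^{-1/2}\,\id\bigr)
\end{aligned}
\end{equation}
of its crossings, shifted by $h^{\mp1/2}q^{\pm3/2}$ for each framing twist of sign $\pm$. Up to the sign of the $q$-grading and an overall shift by the writhe, this is the complex of \cite{BN}. Thus $\cx{\tau_2\tau_1}\cong\cx{\tau_2}\cx{\tau_1}$, and the homotopy type of $\cx\tau$ is an invariant of framed isotopy. Both facts hold over $\Z[t]$.

For a link diagram $D$, the TQFT of $A$ turns $\cx D$ into a complex $C(D)$ with homology $\Kh(D)$. For a bigraded group $V$ with homological degree $i$ and $q$-degree $j$, put
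\[
\chi_q(V)=\sum_{i,j}(-1)^{i+j}q^j\rk V^{i,j}.
\]
In all our complexes $i+j$ is an integer, and \eqref{eq:crossing} gives $\chi_q(C(D))=\br D$. These are the conventions of \cite{Ro1}. The additional $\Z_2$-grading used there is the $q$-degree modulo $2$, so we omit it.

\subsection{Arc rings and bimodules}

Following \cite{Kh2}, for a $(2k,2n)$-tangle $\tau$ set
\[
F(\tau)=\bigoplus_{a\in\Cr_n,\ b\in\Cr_k}q^n\,C(\bar a\tau b),\qquad H_n=F(\id_{2n}).
\]
The cobordism which replaces $b\bar b$ with the identity tangle, using one saddle for each arc of $b$, makes $H_n$ a graded ring and $F(\tau)$ a complex of graded $(H_n,H_k)$-bimodules. The same formula defines $F(X)$ for any complex $X$ of flat tangles, and $F$ preserves homotopy equivalences. All of this holds over $\Z[t]$ as well.

The ring $H_n$ has orthogonal idempotents $e_a$, and $e_aF(\tau)e_b=q^nC(\bar a\tau b)$. In particular $e_aH_ne_b$ is a shifted tensor power of $A$, with one factor for each circle of $\bar ab$. Its lowest-degree part is spanned over $\Z$ by the vector $1_{ab}=1\otimes\cdots\otimes1$. We have $1_{aa}=e_a$, and $\deg 1_{ab}>0$ for $a\neq b$.

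We quote from \cite{Kh2} that the terms of $F(\tau)$ are projective as left modules and as right modules, and that
\begin{equation}\label{eq:glue}
F(\tau_2\tau_1)\cong F(\tau_2)\otimes_{H_k}F(\tau_1),
\end{equation}
where $2k$ is the number of endpoints along which the tangles are joined.

\subsection{Hochschild homology}

Write $H_n=E\oplus H_+$, where $E=\bigoplus_a\Z e_a$ and $H_+$ is the part of positive degree. Let $B(H_n)\to H_n$ be the reduced bar resolution relative to $E$. Its term in homological degree $-k$ is the projective bimodule $H_n\otimes_EH_+^{\otimes_Ek}\otimes_EH_n$. For a bounded complex $M$ of $H_n$-bimodules, the Hochschild homology $\HH(M)$ is the homology of
\[
\CH(M)=M\otimes_{H_n\otimes H_n^{\mathrm{op}}}B(H_n).
\]
It depends only on the class of $M$ in the derived category. We index it so that differentials raise degree; a single bimodule then has $\HH^i=0$ for $i>0$.

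\section{Results}\label{s:res}

Theorems \ref{t:tangle}, \ref{t:link}, \ref{t:euler} and \ref{t:limit} together form the main theorem of \cite{Ro1}. We state them over $\Z$; tensoring with $\Q$ gives the rational versions.

\subsection{Categorification}

\begin{theorem}\label{t:tangle}
The isomorphism class of $F(\tau)$ in the derived category of graded bimodules depends only on the tangle $\tau\subset\StI$ up to diffeomorphisms fixing the boundary.
\end{theorem}

\begin{theorem}\label{t:link}
For a $(2n,2n)$-tangle $\tau$, the isomorphism class of the bigraded group $\HH(F(\tau))$ depends only on the framed link $L=L(\tau)$ up to orientation-preserving diffeomorphisms of $\Sot$.
\end{theorem}

We denote this group by $\Hst(L)$.

\begin{theorem}\label{t:euler}
The group $\Hst(L)$ is finitely generated in each $q$-degree, and $\chi_q(\Hst(L))=J(\tau)$. For $r\geq n+2$, the value of $J(\tau)$ at $q^{1/2}=\exp(\pi i/2r)$ is $Z_r(L)$.
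\end{theorem}

\subsection{Approximation by torus braids}

\begin{theorem}\label{t:twist}
For even $N$ and $m\geq1$, the complex $\cx{T_N^m}$ is homotopy equivalent to a bounded complex in which flat tangles of through degree $s$ occur only in homological degrees at most $-ms^2/2$.
\end{theorem}

\begin{theorem}\label{t:limit}
Let $\tau$ be a $(2n,2n)$-tangle whose complex $\cx\tau$ vanishes, up to homotopy equivalence, in homological degrees greater than $\ell$. For every $m\geq1$ there is an isomorphism
\[
\Hst^i(L(\tau))\cong\Kh^i\bigl(\widehat{\tau\,T_{2n}^m}\bigr)\qquad\text{for all } i\geq\ell-2m+2,
\]
which preserves the $q$-degree. It is canonical once we fix one of the two isomorphisms $F(T_{2n})\cong H_n$ in the derived category, which differ by a sign.
\end{theorem}

\section{Proofs of the categorification properties}\label{s:inv}

\subsection{Rigidity of the identity bimodule}

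\begin{proposition}\label{p:rigid}
Let $\beta$ be a framed pure braid on $2n$ strands such that $\beta b\approx b$ for all $b\in\Cr_n$. Then $F(\beta)\cong H_n$ in the derived category of graded bimodules, and the isomorphism is unique up to sign.
\end{proposition}

\begin{proof}
We work over $\Z[t]$ until the last step, and write $H=H_n$.

\emph{Generators.} As complexes of graded left modules,
\[
F(\beta)e_b=F(\beta b)\simeq F(b)=He_b .
\]
So the homology of $F(\beta)$ is a bimodule $M$ concentrated in homological degree $0$. Moreover, there are elements $v_b\in e_bMe_b$ of $q$-degree $0$ such that $u\mapsto uv_b$ is an isomorphism $He_b\to Me_b$.

\emph{Dots.} Let $x_p\in H$ be the sum over $a$ of $e_a$ with a dot at the $p$-th endpoint. Multiplying $F(\beta)$ by $x_p$ on the left or on the right places a dot at the $p$-th upper or lower endpoint of $\beta$. In either complex \eqref{eq:crossing}, the reversed saddle is a null-homotopy of the sum of the dots at two diagonally opposite ends: its composite with the differential is a tube, and neck cutting applies. Hence, up to homotopy, a dot changes sign when it slides through a crossing. A strand of a pure braid returns to its position, so it meets an even number of crossings. Therefore $x_pv=vx_p$ for all $v\in M$.

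\emph{Scalars.} The lowest-degree part of $e_aMe_b$ is $\Z\,1_{ab}v_b$, so $v_a1_{ab}=\varepsilon_{ab}1_{ab}v_b$ for some $\varepsilon_{ab}\in\Z$, with $\varepsilon_{aa}=1$. Every element of $e_aHe_b$ is a polynomial in $t$ and the $x_p$ times $1_{ab}$. The previous step then gives
\begin{equation}\label{eq:scalars}
v_au=\varepsilon_{ab}\,uv_b\qquad\text{for all } u\in e_aHe_b .
\end{equation}

\emph{The cocycle condition.} The multiplication and the comultiplication of $A$ take each basis vector to a nonzero combination of basis vectors with coefficients in $\Z_{\geq0}[t]$. This is where we need $x\cdot x=t\neq0$. Consequently no composite of saddles kills a basis vector, and $w=1_{ab}1_{bc}$ is nonzero for all $a,b,c$. Computing $v_aw$ by \eqref{eq:scalars}, once in two steps and once in one, we find $\varepsilon_{ab}\varepsilon_{bc}\,wv_c=\varepsilon_{ac}\,wv_c$. Since $Me_c\cong He_c$ is torsion free,
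\[
\varepsilon_{ab}\varepsilon_{bc}=\varepsilon_{ac}.
\]
Taking $c=a$ shows that $\varepsilon_{ab}=\pm1$. Fix $o\in\Cr_n$ and put $v=\sum_a\varepsilon_{oa}v_a$. For $u\in e_aHe_b$ we get
\[
vu=\varepsilon_{oa}\varepsilon_{ab}\,uv_b=\varepsilon_{ob}\,uv_b=uv .
\]
Thus $u\mapsto uv$ is an isomorphism of bimodules $H\to M$.

\emph{Setting $t=0$.} Multiplication by $t$ is injective on $F(\beta)$ and on $M\cong H$. By the long exact sequence, the homology of $F(\beta)/tF(\beta)$ is the bimodule $H/tH$, in homological degree $0$. A complex with homology in a single degree is isomorphic to that homology in the derived category.

Finally, an automorphism of the graded bimodule $H/tH$ is multiplication by a central unit of degree $0$. Such a unit lies in $E$ and commutes with every $1_{ab}$, so it is $\pm1$.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{t:tangle}]
By Lemma \ref{l:moves} it suffices to check the move \eqref{eq:move1}. By \eqref{eq:untwist} and Proposition \ref{p:rigid}, $F(\beta)\cong H_k$ in the derived category. Tensoring with $F(\tau_1)$ or $F(\tau_2)$ preserves quasi-isomorphisms, because these are bounded complexes of modules that are projective on each side. So \eqref{eq:glue} gives $F(\tau_2\beta\tau_1)\cong F(\tau_2\tau_1)$.
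\end{proof}

\begin{proof}[Proof of Theorem \ref{t:link}]
Only the moves \eqref{eq:move2} remain. Let $\tau_1$ be a $(2n,2k)$-tangle and $\tau_2$ a $(2k,2n)$-tangle. Form the cyclic tensor product of $F(\tau_2)$, $B(H_k)$, $F(\tau_1)$ and $B(H_n)$. By \eqref{eq:glue} and projectivity on each side, the augmentation of $B(H_k)$ is a quasi-isomorphism from this complex to $\CH(F(\tau_2\tau_1))$. Likewise, the augmentation of $B(H_n)$ is a quasi-isomorphism to $\CH(F(\tau_1\tau_2))$.

The cube of resolutions of $\tau^\lozenge$ is the reflection of that of $\tau$ in a horizontal line. Reflection therefore gives an anti-automorphism $\iota$ of $H_n$ and an isomorphism of complexes $\iota\colon F(\tau)\to F(\tau^\lozenge)$, with $\iota(uvw)=\iota(w)\iota(v)\iota(u)$. Applying $\iota$ to all factors of a Hochschild chain and reversing their cyclic order, with the usual sign, identifies $\CH(F(\tau))$ with $\CH(F(\tau^\lozenge))$.
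\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem \ref{t:euler}]
Let $G$ be the matrix with entries $G_{ab}=\chi_q(e_aH_ne_b)=(-q)^n\br{\bar ab}$. The corresponding matrix for $H_+$ is $G-1$, and its entries lie in $q\Z[q]$. By \eqref{eq:action}, the corresponding matrix for $F(\tau)$ is $G[\tau]$. The $k$-th term of the bar resolution contributes to $\CH(F(\tau))$ the summand
\[
h^{-k}\bigoplus_{a_0,\dots,a_k}e_{a_0}F(\tau)e_{a_1}\otimes e_{a_1}H_+e_{a_2}\otimes\cdots\otimes e_{a_k}H_+e_{a_0}.
\]
Only finitely many $k$ contribute to a given $q$-degree, and
\[
\chi_q(\Hst(L))=\sum_{k\geq0}(-1)^k\Tr\bigl(G[\tau](G-1)^k\bigr)=\Tr\bigl(G[\tau]G^{-1}\bigr)=J(\tau).
\]
The statement about $Z_r$ is proved in the appendix.
\end{proof}

\section{The complex of a torus braid}\label{s:twist}

\subsection{Resolving the inverse twist}

\begin{proof}[Proof of Theorem \ref{t:twist}]
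Fix $m$, and call a complex \emph{low} if it is homotopy equivalent to a complex of the kind described in the theorem. Low complexes remain low under $q$-shifts, under downward homological shifts, and under composition with flat tangles. An extension of two low complexes is low, since it is equivalent to a cone whose terms are the terms of the two. We omit $q$-shifts from the notation.

We use induction on $N$; the case $N=0$ is clear. Write $T=T_N$. If $\lambda$ is a flat $(N,N)$-tangle of through degree $s<N$, then by \eqref{eq:slide} and the inductive hypothesis
\begin{equation}\label{eq:lower}
\cx{T^m}\,\lambda\simeq\lambda_+\cx{T_s^m}\lambda_-\quad\text{is low.}
\end{equation}

The braid $T^{-m}$ has $mN(N-1)$ negative crossings and $mN$ negative framing twists. So the top homological degree of $\cx{T^{-m}}$ is $d=mN^2/2$, and by \eqref{eq:crossing} the only resolution in that degree is $\id_N$. Let $Y$ be the quotient of $\cx{T^{-m}}$ by the subcomplex $h^d\id_N$. Every resolution in $Y$ has homological degree at most $d-1$. It also contains some $U_i$, so its through degree is less than $N$.

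Compose the triangle $h^d\id_N\to\cx{T^{-m}}\to Y$ with $\cx{T^m}$. Since $\cx{T^m}\cx{T^{-m}}\simeq\id_N$, we get a distinguished triangle $h^d\cx{T^m}\to\id_N\to\cx{T^m}Y$. Rotating it and shifting by $h^{-d}$ gives
\[
\cx{T^m}\,(h^{1-d}Y)\longrightarrow\cx{T^m}\longrightarrow h^{-d}\id_N .
\]
The right term is low by the definition of $d$. The complex $h^{1-d}Y$ lies in degrees at most $0$, so the left term is an iterated extension of complexes \eqref{eq:lower}, shifted by nonpositive amounts. Hence it is low, and so is the middle term.
\end{proof}

\subsection{Hochschild homology and the closure in $S^3$}

Write $H=H_n$, and let $\lambda$ be a flat $(2n,2n)$-tangle. The diagram $\bar a\lambda a$ is the closure of $\lambda a\bar a$. The $n$ saddles which replace $a\bar a$ with the identity define a degree-preserving map $e_aF(\lambda)e_a\to C(\widehat\lambda)$. Extend it by zero on $e_aF(\lambda)e_b$ for $a\neq b$, and call the result $\gamma\colon F(\lambda)\to C(\widehat\lambda)$.

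For $u\in e_aHe_b$ and $v\in e_bF(\lambda)e_a$ we have $\gamma(uv)=\gamma(vu)$, since both are obtained by applying the same $2n$ saddles to the closure of $\lambda\,a\bar a\,b\bar b$. The saddles lie away from $\lambda$, so $\gamma$ commutes with cobordisms of $\lambda$. For every bounded complex $X$ of flat $(2n,2n)$-tangles we obtain a chain map, natural in $X$,
\[
\gamma_X\colon\CH(F(X))\longrightarrow F(X)/[H,F(X)]\xrightarrow{\ \gamma\ }C(\widehat X).
\]

\begin{lemma}\label{l:compare}
If all terms of $X$ in homological degrees greater than $p$ are split, then $\gamma_X$ is an isomorphism on homology in degrees $i\geq p+2$.
\end{lemma}

\begin{proof}
First let $X$ be a single split tangle $\lambda$. Circles contribute the same tensor factor to both sides, so we may assume that $\lambda=b\bar c$ with $b,c\in\Cr_n$. Then $F(\lambda)=q^{-n}He_b\otimes_\Z e_cH$ is a projective bimodule, and the first arrow in $\gamma_\lambda$ is a quasi-isomorphism. The map $u\otimes v\mapsto vu$ identifies $F(\lambda)/[H,F(\lambda)]$ with $q^{-n}e_cHe_b=C(\bar cb)=C(\widehat\lambda)$. By the definition of the product in $H$, this map is $\gamma$. So the cone of $\gamma_\lambda$ is acyclic.

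In general, the cone of $\gamma_X$ has a finite filtration whose quotients are the cones of $\gamma_\lambda$ for the terms $\lambda$ of $X$, each shifted by the degree of that term. The terms of degree greater than $p$ give acyclic quotients, and the other quotients lie in degrees at most $p$. So the cone has no homology in degrees greater than $p$, and the long exact sequence proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Let $K\simeq\cx{T_{2n}^m}$ be the complex given by Theorem \ref{t:twist}. A term of $K$ which is not split has through degree at least $2$, so it lies in degree at most $-2m$. Represent $\cx\tau$ by a complex in degrees at most $\ell$, and let $X$ be its product with $K$. A product with a split tangle is split, so all terms of $X\simeq\cx{\tau T_{2n}^m}$ in degrees greater than $\ell-2m$ are split. By Proposition \ref{p:rigid} and Lemma \ref{l:compare},
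\[
\HH^i(F(\tau))\cong\HH^i\bigl(F(\tau T_{2n}^m)\bigr)\xrightarrow[\ \cong\ ]{\gamma}\Kh^i\bigl(\widehat{\tau\,T_{2n}^m}\bigr)
\qquad\text{for } i\geq\ell-2m+2 .
\]
The first isomorphism is induced by $F(T_{2n})\cong H_n$ through \eqref{eq:glue}. By the naturality of $\gamma_X$, the second does not depend on the complexes chosen to represent $\cx\tau$ and $\cx{T_{2n}^m}$.
\end{proof}

\begin{remark}
The complex $F(K)$ lies in degrees at most $0$, has homology $H_n$, and consists of projective bimodules in degrees greater than $-2m$. So its top $2m$ terms begin a projective resolution of $H_n$. This is the sense in which the infinite twist resolves the arc ring.
\end{remark}

\appendix

\section{The relation with the WRT invariant}

We use the following standard properties of the $\mathrm{SU}(2)$ theory at $q^{1/2}=\exp(\pi i/2r)$; see \cite{BHMV}. The space assigned to a sphere with $2n$ marked points is the quotient of the complex span of $\Cr_n$ by the radical of the form $\br{\bar ab}$. It has a basis indexed by the sequences $0=j_0,j_1,\dots,j_{2n}=0$ with $|j_{k+1}-j_k|=1$ and $0\leq j_k\leq r-2$. The invariant $Z_r(L(\tau))$ is the trace of the operator which $[\tau]$ induces on this space.

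Any such sequence satisfies $j_k\leq n$, so for $r\geq n+2$ the condition $j_k\leq r-2$ is vacuous. The number of sequences is then the Catalan number $|\Cr_n|$. Hence the radical is zero, and $Z_r(L(\tau))$ is the value of $\Tr[\tau]=J(\tau)$. This completes the proof of Theorem \ref{t:euler}.

\end{document}
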